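\documentclass[12pt]{article}

\usepackage[sf,bf,small,raggedright]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}

\begin{document}

\title{Short proofs of seed recovery in uniform attachment trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the uniform attachment model, a tree grows from an initial seed by linking each newcomer to a
uniformly chosen earlier vertex. Lugosi and Pereira showed that much of the seed can be located in the
unlabeled tree when the seed is a path, a star, or a random recursive tree. We give short proofs, based
on writing the vertices in a uniformly random list. They use no limit theorem and apply to observed trees
of every size. For paths and recursive trees we obtain the original theorems under weaker hypotheses.
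For stars we need one additional condition, and we show that the original statement is false without a
condition of this kind.
\end{abstract}

\section{Introduction}

A network that has grown one vertex at a time carries traces of its own history, even when the order of
arrival has been lost. Reading these traces is the subject of \emph{network archeology}, see Navlakha and
Kingsford \cite{NaKi11}. A basic test case is the \emph{uniform attachment tree}, in which every new vertex
picks its parent uniformly at random, and the object of interest is the initial tree, or \emph{seed}.

When the seed is a single vertex, Bubeck, Devroye, and Lugosi \cite{BuDeLu17} showed that it can be
confined, with prescribed probability, to a set of bounded size. Sharper results are due to Addario-Berry,
Fontaine, Khanfir, Langevin, and T\^etu \cite{AdFoKhLaTe24} and Coll Josifov, Devroye, and Lugosi
\cite{CoDeLu26}. Bubeck, Eldan, Mossel, and R\'acz \cite{BuElMoRa17} proved that the shape of a larger seed
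is never forgotten. Lugosi and Pereira \cite{LuPe18} asked where the seed lies, and proved three recovery
theorems: for paths, for stars, and for random recursive trees (Theorems 1, 3, and 5 of \cite{LuPe18}).
The closest later works are those of Devroye and Reddad \cite{DeRe18}, who construct confidence sets for
general seeds, and of Briend, Giraud, Lugosi, and Sulem \cite{BrGiLuSu24} and B\"aumler, Briend, and
Jorritsma \cite{BaBrJo26}, who estimate arrival times in random recursive trees.

The arguments of \cite{LuPe18} rest on limit laws for P\'olya urns. For stars they also use a martingale
estimate and a persistence theorem of Jog and Loh \cite{JoLo18}. For recursive trees they use Devroye's
representation of subtree counts \cite{Dev91} and Janson's inequality for dependent sums \cite{Jan04}.
The purpose of this note is to do without all of these tools. We write the vertices in a list, each one
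directly after its parent. The list is uniformly random and subtrees are intervals of it. The theorem for
paths then comes down to an injection and a geometric series, the one for stars to Markov's inequality,
and the one for recursive trees to tossing fair coins.

Several ingredients are borrowed. The list is a form of the classical bijection between recursive trees and
permutations, see Stanley \cite[Section 1.5]{Sta12}, and Devroye \cite{Dev91} used a closely related
encoding. The notion of centrality goes back to Jordan \cite{Jor69} and was used for root finding in
\cite{BuDeLu17}. The decomposition of the tree along the seed and the algorithms for stars and recursive
trees are those of \cite{LuPe18}. For paths we use a different algorithm, which follows heavy branches as in
the familiar heavy-path decomposition.

Section \ref{sec:setup} contains the statements and compares them with those of \cite{LuPe18}.
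Section \ref{sec:proofs} contains the proofs, which rely on no outside result.

\section{Setup and results}
\label{sec:setup}

Fix a tree $S_\ell$ with vertices $1,\ldots,\ell$ and put $T_\ell=S_\ell$. For $v>\ell$, the tree $T_v$ consists of
$T_{v-1}$ and an edge from $v$ to its \emph{parent}, a uniform element of $\{1,\ldots,v-1\}$. The parents are
chosen independently. We write $S_\ell$ also for the vertex set of the seed, and $\log$ is the natural logarithm.

A \emph{seed-finding algorithm} knows $\ell$, receives $T_n$, and returns a set $H_n$ of vertices. It may
be randomized, but it cannot use the labels: relabeling the input relabels the output in the same way, in
distribution. Our algorithms break ties uniformly at random.

\subsection{Finding a seed path}

Let $P_\ell$ be the path that visits $1,\ldots,\ell$ in this order.

\begin{theorem}
\label{thm:path}
Let $\epsilon,\gamma\in(0,1)$ and suppose that $\gamma\ell\ge\max\{6\log(1/\epsilon),50\}$. For the seed
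$P_\ell$, there is a seed-finding algorithm with $|H_n|\ge(1-\gamma)\ell$ such that, for every $n\ge\ell$,
\[
\PROB\{H_n\subset P_\ell\}\ge 1-\epsilon~.
\]
\end{theorem}

This contains \cite[Theorem 1]{LuPe18}, where $n$ is large and
$\gamma\ell\ge 2e^2\max\{\log(1/\epsilon),\log(4e^2)\}$; note that $2e^2\log(4e^2)>50$. The error bound
derived there has the form $2\ell^2(e^{-\gamma\ell}+e^{-\gamma(\ell-1)/e^2})$, which is small only when
$\gamma\ell$ is at least of order $\log\ell$. Our bound has no such prefactor, and so it covers the whole
stated range.

\subsection{Finding a seed star}

For $\ell\ge2$, let $E_\ell$ be the star with center $1$ and leaves $2,\ldots,\ell$.

\begin{theorem}
\label{thm:star}
Let $\epsilon,\gamma\in(0,1)$ and suppose that $\gamma\ell\ge 8\max\{\log(1/\epsilon),\log\ell\}$. For the seed
$E_\ell$, there is a seed-finding algorithm with $|H_n|\le(1+\gamma)\ell$ such that, for every $n\ge\ell$,
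\[
\PROB\{E_\ell\subset H_n\}\ge 1-\epsilon~.
\]
\end{theorem}

In \cite[Theorem 3]{LuPe18} the hypothesis is $\ell\ge\max(C,8/\gamma)\log(1/\epsilon)$ for a numerical
constant $C$. We do not need $C$, but we have added the condition $\gamma\ell\ge8\log\ell$, which for fixed
$\gamma$ excludes finitely many values of $\ell$. A condition of this kind is used in the proof given in
\cite{LuPe18}, and it cannot be dropped:

\begin{theorem}
\label{thm:starlower}
Let the seed be $E_\ell$ and let $r\ge0$ be an integer. Every seed-finding algorithm with
$|H_n|\le\ell+r$ satisfies
\[
\limsup_{n\to\infty}\PROB\{E_\ell\subset H_n\}\le\frac{2^{r+2}}{\sqrt{\ell}}~.
\]
\end{theorem}

Taking $\epsilon=1/e$, $\gamma=8/\ell$, $r=8$, and $\ell$ large shows that \cite[Theorem 3]{LuPe18} is false as
stated. The logarithmic excess is not a new phenomenon: it appears, with matching lower bounds for a class
of seeds, in the results of Devroye and Reddad \cite{DeRe18} on finding the leaves of a seed whose internal
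vertices are known. Theorem \ref{thm:starlower} is included only to justify the change of hypothesis.

\subsection{Finding the oldest vertices}

Now let $T_n$ be a uniform random recursive tree, that is, let it grow from a single vertex. The role of the
seed is played by $T_\ell$.

\begin{theorem}
\label{thm:oldest}
Let $\epsilon\in(0,1)$ and $a=2\log(4\ell^2/\epsilon)+1$, and suppose that $\ell\ge9a^2$. There is a
seed-finding algorithm with $|H_n|\ge\ell/(3a)$ such that, for every $n\ge\ell$,
\[
\PROB\{H_n\subset T_\ell\}\ge1-\epsilon~.
\]
\end{theorem}

This contains the main positive result of Lugosi and Pereira \cite[Theorem 5]{LuPe18}, which has the same
$a$ and the same output size, assumes $\ell\ge64a^2\log(22a\ell^2/\epsilon)$, and concerns the limit
$n\to\infty$. A statement of the same type, with unspecified constants, also follows by a union bound from
the tail estimates for the Jordan ordering in \cite{BaBrJo26}.

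\section{Proofs}
\label{sec:proofs}

The first two subsections set up the tools. The four proofs that follow are independent of each other.

\subsection{Centrality}

The \emph{branches} at a vertex $v$ are the components of $T_n-v$. Let $\psi(v)$ be the size of the largest
one. Vertices with smaller $\psi$ are called more central, and a minimizer of $\psi$ is a \emph{centroid}.
If deleting an edge at $v$ leaves $d$ vertices on the side of $v$, then
\begin{equation}
\label{eq:edge}
n-d\le\psi(v)\le\max\{n-d,\,d-1\}~.
\end{equation}
A centroid $v$ has $\psi(v)\le n/2$. Otherwise, by (\ref{eq:edge}) with $d=\psi(v)$, its neighbor in the largest
branch would be more central.

Deleting the edges of the seed splits $T_n$ into components $C_1,\ldots,C_\ell$, with $i\in C_i$. Put
$N_i=|C_i|$ and $N(A)=\sum_{i\in A}N_i$. Applying (\ref{eq:edge}) to the edge from $v$ to its parent gives
\begin{equation}
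\label{eq:outside}
\psi(v)>n-N_i\qquad\text{for all } v\in C_i\setminus\{i\}~.
\end{equation}

\subsection{The list}

Start with the list $1,2,\ldots,\ell$, and insert each of the vertices $\ell+1,\ldots,n$ in turn directly after its
parent. The $v-1$ possible parents of $v$ correspond to the $v-1$ possible places for $v$ other than the
front. Hence \emph{the list is uniform among the orderings of $1,\ldots,n$ that begin with $1$ and contain
$1,\ldots,\ell$ in increasing order}.

Subtrees are intervals of the list. \emph{A vertex $v>\ell$ and its descendants fill the interval that starts
at $v$ and stops just before the next smaller label}, or at the end of the list if there is none. This is true
when $v$ arrives, and a later vertex lands in the interval exactly when its parent is there. For the same
reason, $C_1,\ldots,C_\ell$ are the consecutive intervals that start at $1,\ldots,\ell$.

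The positions of $2,\ldots,\ell$ form a uniform $(\ell-1)$-subset of $\{2,\ldots,n\}$. Therefore
$(N_1,\ldots,N_\ell)$ is uniform on the set $\mathcal{C}$ of $\ell$-tuples of positive integers with sum $n$. In
particular, the $N_i$ have a common law, with mean $n/\ell$. For $\ell\ge2$ and an integer $0\le t<n$, we have
$N_1>t$ if and only if this subset avoids $\{2,\ldots,t+1\}$. Drawing its elements one by one, and using the
union bound for the complementary event, we get
\begin{equation}
\label{eq:tails}
\PROB\{N_i>t\}\le\Big(1-\frac tn\Big)^{\ell-1}\le e^{-t(\ell-1)/n}~,
\qquad
\PROB\{N_i\le t\}\le t\,\frac{\ell-1}{n-1}\le\frac{t\ell}{n}~.
\end{equation}
The bound $t\ell/n$ clearly extends to all real $t\ge0$.

The next lemma is the finite form of the fact that a $\mathrm{Beta}(1,d)$ variable exceeds $1/2$ with
probability $2^{-d}$.

\begin{lemma}
\label{lem:double}
If $A\subset\{1,\ldots,\ell\}\setminus\{i\}$, then $\PROB\{N_i>N(A)\}\le2^{-|A|}$.
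\end{lemma}

\begin{proof}
Take $x\in\mathcal{C}$ with $x_i>\sum_{j\in A}x_j$, and take $\delta\in\{0,1\}^A$. For each $j\in A$, move
$x_j-\delta_j$ units from coordinate $i$ to coordinate $j$. Coordinate $i$ stays positive, so the result $y$ lies in
$\mathcal{C}$. Since $y_j=2x_j-\delta_j$ for $j\in A$, the pair $(x,\delta)$ can be recovered from $y$. Thus there
are at most $2^{-|A|}|\mathcal{C}|$ such $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:path}}

Let $k=\lceil(1-\gamma)\ell\rceil$. The algorithm grows a path $Q$, starting from a centroid. At each step it
selects the largest component of $T_n-Q$ that is attached to an endpoint of $Q$, and extends $Q$ by one
vertex into that component. It returns $Q$ when $|Q|=k$. (If it gets stuck earlier, it fills up the output at
random.)

Call an interval $[i,j]$ of the seed \emph{bad} if
\[
\max\{N_i,N_j\}>\max\big\{N([1,i-1]),\,N([j+1,\ell])\big\}~.
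\]
We claim that $H_n\subset P_\ell$ unless some interval with at most $k$ vertices is bad. First, if a centroid lies
in $C_i\setminus\{i\}$, then $N_i>n/2$ by (\ref{eq:outside}), and $[i,i]$ is bad. So the algorithm starts in the seed.
Next, suppose that $Q=[i,j]$ has fewer than $k$ vertices. The components that continue the seed have sizes
$N([1,i-1])$ and $N([j+1,\ell])$. All other candidates lie in $C_i\setminus\{i\}$ or $C_j\setminus\{j\}$, so they
have fewer than $\max\{N_i,N_j\}$ vertices. As $[i,j]$ is not bad, the algorithm adds $i-1$ or $j+1$. This proves
the claim.

Put $d=\max\{i-1,\ell-j\}$. By Lemma \ref{lem:double}, the interval $[i,j]$ is bad with probability at most
$2\cdot2^{-d}$. At most $2d+1$ intervals share a given value of $d$, and an interval with at most $k$ vertices has
$d\ge m:=\lceil(\ell-k)/2\rceil$. Hence
\[
\PROB\{H_n\not\subset P_\ell\}\le\sum_{d\ge m}2(2d+1)2^{-d}=(8m+12)2^{-m}~.
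\]
Finally, $\ell-k=\lfloor\gamma\ell\rfloor$ and $\gamma\ell\ge50$ give $m\ge25$ and $m\ge0.49\gamma\ell$. The
right-hand side is therefore at most $2^{-m/2}\le e^{-\gamma\ell/6}\le\epsilon$.
\hfill$\square$

\subsection{Proof of Theorem \ref{thm:star}}

Let $r=\lfloor\gamma\ell\rfloor\le\ell-1$ and $q=\sqrt{\ell2^{-r}}$. The algorithm returns a centroid together with
its neighbors in the $\ell-1+r$ largest branches at it (all its neighbors, if there are fewer).

If every $N_i$ is less than $n/2$, then so is every branch at $1$, and by (\ref{eq:edge}) the vertex $1$ is the only
centroid. If $N_i\ge n/2$, then $N_i>N(A)$ for any set $A$ of $\ell-2$ other indices. By Lemma \ref{lem:double},
the algorithm thus picks the wrong center with probability at most $\ell2^{2-\ell}\le2q^2$.

Let $v_1<v_2<\cdots$ be the children of $1$ outside the seed. Let $R_j$ be the total size of the branches at $1$
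that contain $v_{j+1},v_{j+2},\ldots$, so that $R_0=N_1-1$. These branches fill the $R_j$ places that follow $1$ in the
list. Given the remainder of the list, these entries are in uniformly random order. If $R_j\ge1$, the smallest of them
is $v_{j+1}$, and exactly $R_{j+1}$ of them precede it. So $R_{j+1}$ is conditionally uniform on
$\{0,\ldots,R_j-1\}$. Hence $\EXP R_{j+1}\le\EXP R_j/2$, and $\EXP R_r\le2^{-r}n/\ell$.

If the center is correct and $R_r<\min_{i\ge2}N_i$, then only $v_1,\ldots,v_r$ can compete with the leaves of the
seed, and $E_\ell\subset H_n$. With $t=qn/\ell^2$, Markov's inequality and (\ref{eq:tails}) give
\[
\PROB\Big\{R_r\ge\min_{i\ge2}N_i\Big\}\le\PROB\{R_r>t\}+\sum_{i=2}^\ell\PROB\{N_i\le t\}
\le\frac{2^{-r}n}{\ell t}+\frac{t\ell^2}{n}=2q~.
\]
To conclude, let $M=\max\{\log(1/\epsilon),\log\ell\}$. Since $r\ge8M-1$, we have $q^2\le2e^{-4M}$. Also
$\ell>8\log2$, so $e^M\ge\ell\ge6$. The probability of failure is at most
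$2q^2+2q\le4q\le6e^{-2M}\le e^{-M}\le\epsilon$.
\hfill$\square$

\subsection{Proof of Theorem \ref{thm:starlower}}

We use indistinguishable leaves, as in the camouflage argument of \cite{LuPe18}. Let the process run forever, so
that almost surely every vertex has infinitely many children. Let $v_1<v_2<\cdots$ be as above and put $v_0=\ell$.
Let $Z_j-1$ be the number of vertices among $2,\ldots,\ell$ that are still leaves of $T_{v_j}$, so that $Z_0=\ell$.

After time $v_j$, these leaves and the center receive their next children in uniformly random order. Hence, given
the past, $Z_{j+1}$ is uniform on $\{1,\ldots,Z_j\}$. Since $\sum_{i\le z}i^{-1/2}\le2\sqrt z$, it follows that
$\EXP Z_j^{-1}\le\EXP Z_j^{-1/2}\le2^j/\sqrt\ell$.

Fix $j\ge1$ and condition on $T_{v_j}$, with $v_j\le n$. The $Z_j-1$ leaves above and $v_j$ are all leaves attached
to $1$, so the future growth and the algorithm treat them symmetrically. The probability that $v_j$ is the only
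one of them outside $H_n$ is therefore at most $1/Z_j$. If $v_{r+1}\le n$ and $E_\ell\subset H_n$, this event occurs
for some $j\le r+1$, because $|H_n|\le\ell+r$. Thus
\[
\PROB\{E_\ell\subset H_n\}\le\PROB\{v_{r+1}>n\}+\sum_{j=1}^{r+1}\frac{2^j}{\sqrt\ell}~,
\]
and the first term vanishes as $n\to\infty$.
\hfill$\square$

\subsection{Proof of Theorem \ref{thm:oldest}}

The algorithm returns the $k=\lceil\ell/(3a)\rceil$ most central vertices. From $\ell\ge9a^2$ we get $k\ge3a$ and
\begin{equation}
\label{eq:k}
\frac{\ell-1}{6k+1}\ge\frac{\ell-1}{2\ell/a+7}\ge\frac{a-1}{2}=\log\frac{4\ell^2}{\epsilon}>1~.
\end{equation}
In particular, $s=\lfloor n/(6k+1)\rfloor$ satisfies $1\le s\le n/7$. It suffices to show that, with probability
at least $1-\epsilon$, every vertex outside $T_\ell$ has $\psi\ge n-s$, while at least $k$ vertices have $\psi<n-s$.

Given $T_\ell$, the tree $T_n$ is a uniform attachment tree with seed $T_\ell$. By (\ref{eq:outside}), the first
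property holds unless some $N_i$ exceeds $s+1$. By (\ref{eq:tails}) and (\ref{eq:k}), this has probability at most
\[
\ell e^{-(s+1)(\ell-1)/n}\le\ell e^{-(\ell-1)/(6k+1)}\le\frac{\epsilon}{4}~.
\]

For the second property, build the list from the one-vertex seed. It consists of $1$ followed by a uniform
permutation of $2,\ldots,n$. Cut its first $(6k+1)s$ places into consecutive blocks $B_0,B_1,\ldots,B_{6k}$ of
length $s$. For $j=1,\ldots,3k$, let $u_j$ be the smallest label in $B_{2j-1}\cup B_{2j}$, and call $j$ a
\emph{success} if $u_j\in B_{2j-1}$. Exchanging the contents of these two blocks preserves the law of the list and
reverses only the $j$-th outcome. So the number $X$ of successes is $\mathrm{Bin}(3k,1/2)$, and
\[
\PROB\{X<k\}\le2^k\,\EXP2^{-X}=\Big(\frac{27}{32}\Big)^k\le e^{-k/6}\le e^{-a/2}\le\frac{\epsilon}{4}~.
\]
If $j$ is a success, then all of $B_{2j}$ descends from $u_j$, and none of $B_0$ does. The subtree formed by $u_j$
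and its descendants therefore has size $d$ with $s<d\le n-s$, and (\ref{eq:edge}) gives $\psi(u_j)<n-s$. Since the
$u_j$ are distinct, the second property holds whenever $X\ge k$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AdFoKhLaTe24}
L.~Addario-Berry, C.~Fontaine, R.~Khanfir, L.-R.~Langevin, and S.~T\^etu.
Optimal root recovery for uniform attachment trees and $d$-regular growing trees.
arXiv:2411.18614, 2024.

\bibitem{BaBrJo26}
J.~B\"aumler, S.~Briend, and J.~Jorritsma.
History estimation in random recursive trees: Pointwise approach via iterated Jordan centralities.
arXiv:2606.24465, 2026.

\bibitem{BrGiLuSu24}
S.~Briend, C.~Giraud, G.~Lugosi, and D.~Sulem.
Estimating the history of a random recursive tree.
arXiv:2403.09755, 2024.

\bibitem{BuDeLu17}
S.~Bubeck, L.~Devroye, and G.~Lugosi.
Finding Adam in random growing trees.
\emph{Random Structures \& Algorithms}, 50(2):158--172, 2017.

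\bibitem{BuElMoRa17}
S.~Bubeck, R.~Eldan, E.~Mossel, and M.~Z.~R\'acz.
From trees to seeds: on the inference of the seed from large trees in the uniform attachment model.
\emph{Bernoulli}, 23(4A):2887--2916, 2017.

\bibitem{CoDeLu26}
R.~Coll Josifov, L.~Devroye, and G.~Lugosi.
A study of centrality measures in random recursive trees.
arXiv:2603.19493, 2026.

\bibitem{Dev91}
L.~Devroye.
Limit laws for local counters in random binary search trees.
\emph{Random Structures \& Algorithms}, 2(3):303--315, 1991.

\bibitem{DeRe18}
L.~Devroye and T.~Reddad.
On the discovery of the seed in uniform attachment trees.
arXiv:1810.00969, 2018.

\bibitem{Jan04}
S.~Janson.
Large deviations for sums of partly dependent random variables.
\emph{Random Structures \& Algorithms}, 24(3):234--248, 2004.

\bibitem{JoLo18}
V.~Jog and P.-L.~Loh.
Persistence of centrality in random growing trees.
\emph{Random Structures \& Algorithms}, 52(1):136--157, 2018.

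\bibitem{Jor69}
C.~Jordan.
Sur les assemblages de lignes.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 70:185--190, 1869.

\bibitem{LuPe18}
G.~Lugosi and A.~S.~Pereira.
Finding the seed of uniform attachment trees.
arXiv:1801.01816, January 2018. All comparisons in this note refer to this version.

\bibitem{NaKi11}
S.~Navlakha and C.~Kingsford.
Network archaeology: uncovering ancient networks from present-day interactions.
\emph{PLoS Computational Biology}, 7(4):e1001119, 2011.

\bibitem{Sta12}
R.~P.~Stanley.
\emph{Enumerative Combinatorics, Volume 1}. Second edition, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
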